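# Points of bounded height on toric varieties over function fields of higher transcendence degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finitely generated field of positive characteristic and transcendence degree $m\ge 2$. We obtain an asymptotic formula for the number of rational points of bounded height on a projective toric variety over $K$. The torus need not be split, the polarization of $K$ is arbitrary, and the height is attached to any big divisor class.

## 1. Introduction

### 1.1. The problem and its background

Let $k$ be a field with $q$ elements, $Y$ a normal projective variety of dimension $m$ over $k$, and $A$ an ample Cartier divisor on $Y$. Weight each prime divisor $v$ by $\deg v=v\cdot A^{m-1}$. The field $K=k(Y)$ then has a product formula, so divisor classes on a projective $K$-variety $X$ have logarithmic heights $h$. For a subvariety $U\subset X$ put
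$$N_U(d)=\#\{x\in U(K):h(x)\le d\}.$$
This is finite if the class is big and $U$ is a small enough open set.

For $m=1$ the growth of $N_U$ is the subject of the Batyrev–Manin conjectures [BM], and the toric case is known. Batyrev and Tschinkel treated it over number fields [BT1, BT2]. Bourqui treated it over global function fields, first for split tori [Bo1] and then in general [Bo2]. See [LT, CLT] for recent work, which also concerns global fields.

The counting problem for $m\ge2$ goes back to Wan [Wa1, Wa2]. Haessig [Ha] studied the $p$-adic continuation of its generating series, and Moriwaki [Mo] bounded the number of cycles of bounded degree. To our knowledge, no asymptotic formula has been proved for toric varieties in this setting, nor even for $\mathbf P^n$ over a general $Y$.

**Question 1.1.** Let $X$ be toric and let $U$ be a nonempty open subset of its torus. Does $d^{-m}\log N_U(d)$ converge, and what is the limit in terms of $X$?

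**Question 1.2.** Is there an asymptotic formula for $N_U(d)$ itself?

Theorem 4.1 answers both questions for all $m\ge2$. We prove that
$$\log_qN_U(d)=\frac{\mu}{m!\,(A^m)^{m-1}}\,d^m+O(d^{m-1}),\qquad \mu=\max_\beta\sum_\rho (X_\rho\cdot\beta)^m .$$
Here the $X_\rho$ are the geometric boundary divisors, and $\beta$ runs over the Galois-invariant nef curve classes of degree $1$ for the class defining $h$. Moreover, along each of finitely many arithmetic progressions, $N_U(d)\sim c\,q^{P(d)}$ for a polynomial $P$. When $m=2$, theta series occur in $c$. Fields of characteristic zero are not treated.

### 1.2. The method

The height zeta function diverges everywhere, so the usual analytic treatment is unavailable. We keep its algebraic framework: a quasi-split torus attached to the fan maps onto the given torus. As in the torsor method of Salberger [Sa], this describes a point by effective divisors on finite covers of $Y$. Three things then have to be proved.

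First, the degrees of these divisors concentrate near certain vertices of a polytope, because the dimension of a linear system grows like a strictly convex function of its degree.

Second, once the degrees are fixed, the divisor classes concentrate near multiples of $A$. The covers may be singular and the divisors need not be $\mathbf Q$-Cartier. We therefore use hyperplane sections, Mumford's regularity argument [Mu] and Langer's boundedness theorem [La].

Third, the coprimality conditions imposed by the fan hold with probability tending to one.

## 2. Reminders and notation

### 2.1. Degrees

From now on $m\ge2$ and $\delta=A^m$. A *variety over $k$* is an integral, normal, projective $k$-scheme, possibly with a larger field of constants. Intersection numbers and the dimensions $h^0$ are taken over $k$.

If $V$ is the normalization of $Y$ in a finite extension $K'/K$, we still write $A$ for the pullback of $A$, and we put $\deg D=D\cdot A^{m-1}$. On $V$ we have $A^m=[K':K]\delta$. If the field of constants of $V$ has $q_V$ elements, the linear system $|D|$ has $(q^{h^0(D)}-1)/(q_V-1)$ members.

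### 2.2. Three finiteness theorems

Let $V$ be a variety over $k$.

**(F1)** There are finitely many effective divisors of bounded degree on $V$. This follows from the existence of Chow forms.

**(F2)** The group $\mathrm{Cl}(V)$ of Weil divisor classes is finitely generated [Ka].

**(F3)** Fix a normal polarized projective variety of dimension $m$ over an algebraically closed field. Consider the reflexive sheaves of rank one whose Hilbert polynomial has given coefficients in degrees $m$ and $m-1$, and coefficient in degree $m-2$ bounded below. They form a bounded family [La, Theorem 4.4].

## 3. Effective divisors on a normal variety

In this section $V$ is a variety of dimension $m$ over $k$, $A$ is ample on $V$, and $H=\lambda A$ is very ample. Fix a norm on $\mathrm{Cl}(V)_{\mathbf R}$.

### 3.1. Effective classes

**Lemma 3.1.** *Every effective divisor satisfies $\|D\|\ll\deg D$. Hence the number of effective classes of degree at most $e$ is bounded by a polynomial in $e$.*

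*Proof.* It suffices to treat prime divisors, and we may discard finitely many. Choose an alteration $\pi:W\to V$ with $W$ smooth and projective [dJ], and an ample divisor $B$ on $W$. Since $\pi^*A$ is big, $c\,\pi^*A\sim B+F$ for some integer $c>0$ and some effective $F$.

Let $D'$ be the closure of the pullback of $D$ over the locus where $\pi$ is finite and flat. With finitely many exceptions, $\pi_*D'=(\deg\pi)D$ and $D'$ has no component in $F$. As $B$ and $\pi^*A$ are nef,
$$D'\cdot B^{m-1}\le D'\cdot(c\,\pi^*A)^{m-1}\ll\deg D .$$
Intersection with $B^{m-1}$ is positive on nonzero pseudo-effective classes. Also $\mathrm{Pic}(W)_{\mathbf R}=N^1(W)_{\mathbf R}$, because $k$ is finite. So $\|D'\|\ll\deg D$, and we apply the linear map $\pi_*$. The last assertion follows from (F2). ∎

### 3.2. Uniform bounds for linear systems

For $\xi\in\mathrm{Cl}(V)$, let $P_\xi$ be the polynomial with $h^0(\xi+jH)=P_\xi(j)$ for large $j$.

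**Proposition 3.2.** *There is a polynomial*
$$\Phi(e)=\frac{e^m}{m!\,(A^m)^{m-1}}+\gamma\, e^{m-1}$$
*with the following properties. Let $\xi$ range over the classes of a fixed degree $e$, and put $Q(j)=\Phi(e+j\deg H)$ for $j\ge0$. All constants below are independent of $\xi$ and $j$.*

1. *The polynomial $P_\xi-Q$ has degree at most $m-2$.*
2. *We have $h^0(\xi+jH)\le Q(j)+O((j+1)^{m-2})$.*
3. *If $m=2$ and $\xi+jH$ is effective, then $h^0(\xi+jH)\le Q(j)-c\|\xi\|+O(1)$ with $c>0$.*
4. *If $m\ge3$, then for each $C>0$ there are a finite set of classes and an integer $j_0$ such that $h^0(\xi+jH)\le Q(j)-Cj^{m-2}$ whenever $\xi$ is outside this set and $j\ge j_0$.*

*Proof.* Replacing $k$ by the field of constants divides all degrees and dimensions by the same integer. So we may assume that $V$ is geometrically integral. Extend scalars to an uncountable algebraically closed field, and choose very general successive hyperplane sections
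$$V=V_m\supset V_{m-1}\supset\dots\supset V_1 .$$
They are normal and irreducible. For each of the countably many classes $\xi$ defined over $k$, the restriction $F_i$ of $\mathcal O(\xi)$ to $V_i$ is reflexive of rank one [HL, Corollary 1.1.14]. There are exact sequences
$$0\to F_i(j-1)\to F_i(j)\to F_{i-1}(j)\to0. \tag{3.1}$$
Put $f_i(j)=h^0(F_i(j))$ and $(Sf)(j)=\sum_{l\le j}f(l)$. Then $f_i\le Sf_{i-1}$.

Let $g$ be the genus of $V_1$. Define $\Phi$ by requiring that its $(m-1)$-th backward difference with step $\deg H$ be $\lambda^{m-1}e+1-g$. This gives the stated leading coefficient. By Riemann–Roch and (3.1), both $Q$ and $P_\xi$ have $(m-1)$-th difference $\chi(F_1(j))$. This proves (1).

There is an integer $l_0\ge0$, depending only on $e$, such that:

- $f_1(l)=0$ for $l<-l_0$;
- $f_1(l)$ is uniformly bounded for $|l|\le l_0$;
- $H^1(F_1(l))=0$ and $f_1(l)>0$ for $l\ge l_0$.

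Thus $S^{m-1}f_1(j)=Q(j)+O((j+1)^{m-2})$ uniformly, which proves (2).

Now define the nondecreasing function
$$\Delta(j)=\sum_{l\le j}\dim\operatorname{coker}\big(H^0(F_2(l))\to H^0(F_1(l))\big),$$
so that $f_2=Sf_1-\Delta$.

Suppose $m=2$, and let $j_1\ge-l_0$ be the least integer for which $\xi+j_1H$ is effective. Every $l$ with $l_0\le l<j_1$ contributes to $\Delta$. Hence $\Delta(j)\ge j_1-l_0$ for $j\ge j_1$. Lemma 3.1 gives $\|\xi\|\ll|j_1|+1$, and (3) follows.

Suppose $m\ge3$. Let $M$ be a large integer and put $j_2=l_0+M+1$. For $j\ge2j_2$ we have
$$f_m(j)\le S^{m-1}f_1(j)-S^{m-2}\Delta(j)\le Q(j)+\big(c_1-c_2\Delta(j_2)\big)j^{m-2},$$
with $c_1,c_2>0$ independent of $M$ and $\xi$. Choose $M$ with $c_2M\ge C+c_1$. It remains to show that only finitely many $\xi$ have $\Delta(j_2)\le M$.

For such a $\xi$, the map $H^0(F_2(l))\to H^0(F_1(l))$ is onto for some $l$ with $l_0<l\le j_2$. Since $H^1(F_1(l-1))=0$, the sheaf $F_1$ is $l$-regular. Multiplication by linear forms therefore shows that the restriction map is onto in all larger degrees. So $\Delta\le M$ everywhere.

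Compare $f_2=Sf_1-\Delta$, for large $j$, with
$$\chi(F_2(j))=\chi(F_2)+\sum_{l=1}^j\chi(F_1(l)).$$
This gives $\chi(F_2)\ge-M$, so the coefficient of $P_\xi$ in degree $m-2$ is bounded below. By (F3) there is one integer $j_3$ such that $\xi+j_3H$ is effective for all these $\xi$. We conclude by (F1). ∎

### 3.3. Most divisors are prime

The next lemma extends an observation of Carlitz on polynomials in several variables [Ca]. See also [Wa2, CP].

**Lemma 3.3.** *For fixed $\xi$, the proportion of prime divisors in $|\xi+jH|$ tends to $1$ as $j\to\infty$.*

*Proof.* By Lemma 3.1 and Proposition 3.2(2), the number of effective divisors of degree $e\ge1$ is at most
$$q^{\Phi(e)+O(e^{m-2}+\log 2e)}.$$
For $e$ large and $1\le e'\le e/2$, the binomial theorem gives
$$\Phi(e)-\Phi(e')-\Phi(e-e')\gg e'e^{m-1}.$$
So at most $q^{\Phi(e)-ce^{m-1}}$ divisors of degree $e$ are sums of two nonzero effective divisors, for some $c>0$. For $e=\deg(\xi+jH)$, Proposition 3.2(1) shows that $|\xi+jH|$ has $q^{\Phi(e)+O(e^{m-2})}$ members. ∎

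## 4. Heights on a toric variety

### 4.1. Geometry

Let $T$ be a nontrivial torus over $K$, split by a finite Galois extension $L/K$ with group $G$. Let $N$ be its cocharacter lattice. Let $X$ be the smooth projective compactification given by a $G$-invariant fan $\Sigma$. We identify each ray $\rho$ with its primitive generator, and write $X_\rho$ for the corresponding boundary divisor over $L$.

For each orbit $\alpha$ of rays choose $\rho_\alpha\in\alpha$, with stabilizer $G_\alpha$. Put $K_\alpha=L^{G_\alpha}$ and $n_\alpha=[K_\alpha:K]$. Let $Y'$ and $Y_\alpha$ be the normalizations of $Y$ in $L$ and $K_\alpha$. Write $\pi_\alpha:Y'\to Y_\alpha$ for the natural map, and $q_\alpha$ for the size of the field of constants of $Y_\alpha$.

The rays define a surjection of tori
$$\psi:\prod_\alpha\mathrm{Res}_{K_\alpha/K}\mathbf G_m\to T,\qquad \psi(s)=\prod_\alpha\prod_{g\in G/G_\alpha}(g\rho_\alpha)(gs_\alpha).$$
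In particular $T(K)$ is Zariski dense. For a set $I$ of orbits, let $T_I$ be the image of the factors indexed by $I$.

### 4.2. Heights

A point $t\in T(K)$ has a $G$-invariant divisor
$$\operatorname{div}t=\sum_w\operatorname{ord}_w(t)\otimes w\in N\otimes\mathrm{Div}(Y'),$$
where $w$ runs over the prime divisors of $Y'$. The kernel $T_0$ of $\operatorname{div}$ is finite, since $L$ has a finite field of constants.

Every big class in $\mathrm{Pic}(X)_{\mathbf Q}$ has a $G$-invariant representative $\sum\varphi_\rho X_\rho$ with all $\varphi_\rho\in\mathbf Q_{>0}$. Let $\varphi$ be the function on $N_{\mathbf R}$ which is linear on each cone and has $\varphi(\rho)=\varphi_\rho$. The canonical toric height is
$$h(t)=\frac1{|G|}\sum_w\varphi(\operatorname{ord}_wt)\deg w .$$
This is the construction of [BT1], with the normalization at ramified places given in [Bo2].

Working with smooth $X$ loses nothing. A singular projective toric variety has an equivariant resolution [CHS], and big classes pull back to big classes.

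### 4.3. The result

Write $\varphi_\alpha=\varphi(\rho_\alpha)$. Consider the rational polytope
$$\Pi=\Big\{(x_\alpha):x_\alpha\ge0,\quad\sum_\alpha x_\alpha\sum_{\rho\in\alpha}\rho=0,\quad\sum_\alpha n_\alpha\varphi_\alpha x_\alpha\le1\Big\}.$$
Its points are the invariant nef curve classes $\beta$ of degree at most $1$, through $x_\alpha=X_{\rho_\alpha}\cdot\beta$. It is not reduced to $0$, because the fan is complete.

The function $F(x)=\sum n_\alpha x_\alpha^m$ is strictly convex on $\Pi$. Let $\mu$ be its maximum and $\mathcal M$ the set where the maximum is attained. Then $\mathcal M$ consists of vertices, each satisfying $\sum n_\alpha\varphi_\alpha x_\alpha=1$. Put
$$I(x)=\{\alpha:x_\alpha>0\},\qquad a=\frac{\mu}{m!\,\delta^{m-1}}.$$

**Theorem 4.1.** *There is an integer $p\ge1$ such that the following hold for every nonempty open set $U\subset T$.*

1. *As $d\to\infty$, we have $\log_qN_U(d)=a\,d^m+O(d^{m-1})$.*
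2. *For each $d_0\in\mathbf R$ there are $c>0$ and $P\in\mathbf Q[j]$ of degree $m$ such that*
$$N_U(d_0+jp)\sim c\,q^{P(j)}\qquad(j\to\infty,\ j\in\mathbf Z).$$
3. *There is a finite union $Z$ of translates of the tori $T_{I(x)}$, with $x\in\mathcal M$, such that $N_{U\cap Z}(d)\sim N_U(d)$.*

The height takes its values in a discrete subgroup of $\mathbf Q$, so (2) amounts to finitely many formulas. Part (1) holds for any Weil height in the given class, since a bounded shift of $d$ is absorbed by the error term.

For the rest of the proof, choose $p$ as follows. For every $x\in\mathcal M$, the vector $b=(p/\delta)x$ is integral, and $b_\alpha A$ is very ample on $Y_\alpha$ whenever $b_\alpha>0$.

## 5. Rational points and families of divisors

### 5.1. The parametrization

A *family* is a collection $D=(D_\rho)$ of divisors on $Y'$ with $gD_\rho=D_{g\rho}$ for all $g\in G$. Put
$$\partial D=\sum_\rho\rho\otimes D_\rho,\qquad x_\alpha(D)=\frac{\deg D_{\rho_\alpha}}{|G|\,\delta}.$$
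Call $D$ *admissible* if it is effective and, for each $w$, the rays $\rho$ such that $w$ occurs in $D_\rho$ generate a cone of $\Sigma$.

Since $\Sigma$ is complete and regular, each $t\in T(K)$ has a unique admissible family $D(t)$ with $\partial D(t)=\operatorname{div}t$. The definition of $h$ and the product formula give
$$h(t)=\delta\sum_\alpha n_\alpha\varphi_\alpha x_\alpha(D(t)),\qquad x(D(t))\in\frac{h(t)}\delta\,\Pi. \tag{5.1}$$

The divisor $D_{\rho_\alpha}$ is $G_\alpha$-invariant. Dividing its coefficients by the ramification indices of $\pi_\alpha$, with remainder, we write uniquely
$$D_{\rho_\alpha}=\pi_\alpha^*E_\alpha+R_\alpha .$$
The remainder $R=(R_\alpha)$ lies in a fixed finite set. We identify $D$ with $(R,(E_\alpha))$. The family is effective exactly when all the $E_\alpha$ are, and
$$\deg E_\alpha=n_\alpha\delta\,x_\alpha(D)+O(1). \tag{5.2}$$

We shall use two operations on families.

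- Adding $\operatorname{div}s_\alpha$ to each $E_\alpha$ adds $\operatorname{div}\psi(s)$ to $\partial D$.
- For $b=(p/\delta)x$ with $x\in\mathcal M$, adding $b_\alpha A$ to each $E_\alpha$ leaves $\partial D$ unchanged and adds $b$ to $x(D)$.

### 5.2. General members are coprime

Fix such a vector $b$, and let $I$ be its support.

**Lemma 5.1.** *Fix classes $\xi_\alpha\in\mathrm{Cl}(Y_\alpha)$ for $\alpha\in I$, and a finite set $\mathcal Z$ of prime divisors of $Y$. As $j\to\infty$, a proportion tending to $1$ of the tuples*
$$(E_\alpha)\in\prod_{\alpha\in I}|\xi_\alpha+jb_\alpha A|$$
*have the following property. Each $E_\alpha$ is prime and maps birationally onto its image $v_\alpha$ in $Y$, and the $v_\alpha$ are distinct and outside $\mathcal Z$.*

*Proof.* By Lemma 3.3 we may assume that the $E_\alpha$ are prime. Let $s_\alpha$ be sections defining them. Let $Y_0\subset Y$ be a smooth dense open set over which $Y'$ is étale. By the Chebotarev theorem [Se], the closed points $y\in Y_0$ that split completely in $Y'$ satisfy $\sum q_y^{-1}=\infty$, where $q_y=\#k(y)$.

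Fix $\alpha\in I$. For such a point $y$, consider the following event: $s_\alpha$ vanishes at exactly one point above $y$, and the other sections vanish at no point above $y$.

For large $j$, restriction of sections to a given finite set of closed points is surjective. As in Poonen's sieve [Po], any finitely many of these events are then independent. Their probabilities are at least $2^{-n}q_y^{-1}$, where $n=\sum_{\beta\in I} n_\beta$. Since $\sum q_y^{-1}$ diverges, the probability that at least one event occurs tends to $1$.

Suppose the event occurs at $y$. The map $\coprod_{\beta\in I}E_\beta\to Y$ is finite, and is unramified over $Y_0$. Its fibre at $y$ is $\operatorname{Spec}k(y)$. By Nakayama's lemma it is a closed immersion over a neighbourhood of $y$. This neighbourhood contains the generic point of $v_\alpha$. So $E_\alpha\to v_\alpha$ is birational, and $v_\beta\ne v_\alpha$ for $\beta\neq\alpha$.

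Finally $\deg v_\alpha=\deg E_\alpha\to\infty$, so $v_\alpha\notin\mathcal Z$ for large $j$. ∎

### 5.3. Counting in fixed classes

Let $D^0=(R,(E^0_\alpha))$ be a family with $E^0_\alpha$ effective for $\alpha\notin I$. Its *fixed part* is the family obtained by replacing $E^0_\alpha$ with $0$ for $\alpha\in I$.

Let $n(D^0,j)$ be the number of $t\in U(K)$ such that $D(t)$ has the same fixed part as $D^0$, and $E_\alpha\sim E_\alpha^0+jb_\alpha A$ for all $\alpha\in I$.

**Proposition 5.2.** *Put*
$$\nu=\#\{t_0\in T(K):\operatorname{div}t_0=\partial D^0,\ \ t_0T_I\cap U\ne\emptyset\}.$$
*If $\nu=0$, or if the fixed part is not admissible, then $n(D^0,j)=0$ for all $j$. Otherwise*
$$n(D^0,j)\sim\nu\prod_{\alpha\in I}\frac{q^{h^0(E^0_\alpha+jb_\alpha A)}}{q_\alpha-1}\qquad(j\to\infty).$$

*Proof.* An effective family bounded above by an admissible family is admissible. So we may assume that the fixed part is admissible.

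Given effective divisors
$$E_\alpha=E^0_\alpha+jb_\alpha A+\operatorname{div}s_\alpha\qquad(\alpha\in I),$$
let $D$ be the resulting family. The solutions of $\operatorname{div}t=\partial D$ are the points $t_0\psi(s)$ with $\operatorname{div}t_0=\partial D^0$. Such a point is counted precisely when it lies in $U$ and $D$ is admissible. This proves the vanishing when $\nu=0$.

Apply Lemma 5.1, taking for $\mathcal Z$ the branch divisors of $Y'\to Y$ and the images of the components of the fixed part. Then $E_\alpha$ is unramified of residue degree one over $v_\alpha$. So a prime $w$ above $v_\alpha$ occurs in exactly one $D_\rho$. At all other primes, $D$ agrees with its fixed part. Hence $D$ is admissible with probability tending to $1$.

Now suppose $t_0T_I$ meets $U$. The $s$ with $t_0\psi(s)\notin U$ are zeros of a fixed nonzero polynomial $f$ on the $K$-vector space $\bigoplus_{\alpha\in I}K_\alpha$.

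For some $j_1$, each space $H^0(E^0_\alpha+j_1b_\alpha A)$ contains a $K$-basis $(\omega_{\alpha,i})$ of $K_\alpha$. For $j\ge j_1$, the space $H^0(E^0_\alpha+jb_\alpha A)$ then contains
$$\bigoplus_i H^0\big(Y,(j-j_1)b_\alpha A\big)\,\omega_{\alpha,i}.$$
Cosets of the product of these subspaces are Cartesian grids whose sides tend to infinity. By the Schwartz–Zippel lemma, the proportion of zeros of $f$ on each grid tends uniformly to $0$. Thus almost every tuple $(E_\alpha)$ contributes exactly $\nu$ points. ∎

## 6. Application to the counting function

### 6.1. Concentration of the degrees

**Lemma 6.1.** *There is $c>0$ such that $F(x)\le\mu-c\operatorname{dist}(x,\mathcal M)$ for all $x\in\Pi$.*

*Proof.* Let $r\ge2$ be the number of vertices of $\Pi$, and put $\tau_0=1-1/r$. We can write $x=(1-\tau)v+\tau y$, where $v$ is a vertex, $0\le\tau\le\tau_0$, and $y$ lies in the convex hull of the other vertices.

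If $v\notin\mathcal M$, convexity gives $F(x)\le\mu-(\mu-F(v))/r$, which suffices. If $v\in\mathcal M$, it gives
$$F(x)\le\mu-\frac\tau{\tau_0}\Big(\mu-F\big((1-\tau_0)v+\tau_0y\big)\Big).$$
By strict convexity and compactness, the last bracket is bounded below by a positive constant. Since $\operatorname{dist}(x,v)\ll\tau$, the lemma follows. ∎

**Proof of Theorem 4.1(1).** Consider the points with $h(t)\le d$. By Lemma 3.1, the remainder $R$ and the classes of the $E_\alpha$ take only $d^{O(1)}$ values. Each choice accounts for at most $|T_0|\,q^{\sum h^0(E_\alpha)}$ points.

Write $x=x(D(t))$. Proposition 3.2(2), the relations (5.1) and (5.2), and Lemma 6.1 give
$$\sum_\alpha h^0(E_\alpha)\le\frac{\delta}{m!}F(x)+O(d^{m-1})\le a\,d^m-c\,d^{m-1}\operatorname{dist}\Big(x,\frac d\delta\mathcal M\Big)+O(d^{m-1}). \tag{6.1}$$
This proves the upper bound.

For the lower bound choose $t_0\in U(K)$, and apply Proposition 5.2 to $D^0=D(t_0)$ and any $b\in(p/\delta)\mathcal M$. The fixed part is admissible and $\nu\ge1$. We obtain $q^{a(jp)^m+O(j^{m-1})}$ points of $U(K)$ of height $h(t_0)+jp$. ∎

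### 6.2. Concentration of the classes

**Proof of Theorem 4.1(2).** Let $d=d_0+jp$. By (6.1) and the lower bound just proved, there is a constant $C_0$ such that only $o(N_U(d))$ of the points counted have
$$\operatorname{dist}\big(x(D(t)),(d/\delta)\mathcal M\big)>C_0 .$$

For large $j$, each remaining point is near exactly one $(d/\delta)x$ with $x\in\mathcal M$. Put $b=(p/\delta)x$ and $I=I(x)$. Define the *type* of the point to be
$$\theta=\big(b,\ R,\ (E_\alpha)_{\alpha\notin I},\ (e_\alpha)_{\alpha\in I}\big),\qquad e_\alpha=\deg(E_\alpha-jb_\alpha A).$$
By (5.2) and (F1), the types lie in a finite set independent of $j$. Both the distance condition and the inequality $h(t)\le d$ depend only on the type. It therefore suffices to count the points of each type.

Fix $\theta$. Let $\xi=(\xi_\alpha)_{\alpha\in I}$ run over the tuples of classes with $\deg\xi_\alpha=e_\alpha$. Let $n(\xi,j)$ be the corresponding count in Proposition 5.2. The number of points of type $\theta$ is
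$$N_\theta(j)=\sum_\xi n(\xi,j).$$

Apply Proposition 3.2 on each $Y_\alpha$, with $H=b_\alpha A$ and degree $e_\alpha$. Let $Q$ be the sum over $\alpha\in I$ of the resulting polynomials, and put $P_\xi=\sum_\alpha P_{\xi_\alpha}$. For each $\xi$, either $n(\xi,j)$ vanishes identically, or
$$n(\xi,j)\sim c_\xi\, q^{P_\xi(j)},\qquad c_\xi>0,\quad\deg(P_\xi-Q)\le m-2. \tag{6.2}$$
Discard the type if every $n(\xi,j)$ vanishes identically. Otherwise keep only the $\xi$ satisfying (6.2).

*The case $m=2$.* Here $P_\xi-Q$ is a constant $\kappa_\xi$. Proposition 3.2(3) gives
$$q^{-Q(j)}n(\xi,j)\ll q^{-c\sum_\alpha\|\xi_\alpha\|},$$
and the right side is summable over $\xi$ by (F2). Dominated convergence yields
$$N_\theta(j)\sim q^{Q(j)}\sum_\xi c_\xi\,q^{\kappa_\xi}, \tag{6.3}$$
where the series converges to a positive number.

*The case $m\ge3$.* A single $\xi$ in (6.2) gives $N_\theta(j)\ge q^{Q(j)-C_1j^{m-2}}$ for some $C_1$ and all large $j$. By Proposition 3.2(2) and (4), all $\xi$ outside a fixed finite set satisfy
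$$n(\xi,j)\ll q^{Q(j)-(C_1+1)j^{m-2}}$$
uniformly for large $j$. By Lemma 3.1, only $j^{O(1)}$ of these terms are nonzero. Their sum is therefore $o(N_\theta(j))$, and $N_\theta(j)$ is asymptotic to a finite sum of terms (6.2).

In both cases $N_U(d_0+jp)$ is asymptotic to a finite sum $\sum_i c_iq^{P_i(j)}$ with $c_i>0$. Two polynomials either differ by a constant or have a difference tending to $\pm\infty$. So the sum is asymptotic to a single term $c\,q^{P(j)}$. By part (1), $P$ has degree $m$. ∎

**Proof of Theorem 4.1(3).** The rays in the orbits $\alpha\in I$ vanish in the cocharacter lattice of $T/T_I$. The type of $t$ therefore determines the divisor of its image in $(T/T_I)(K)$. Only finitely many points have a given divisor, so the points of one type lie in finitely many translates of $T_I$. Take the union over the types and over the finitely many relevant values of $d_0$. ∎

### 6.3. Examples

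**Example 6.2 (projective space).** Let $Y$ be a smooth, geometrically integral surface. Let $X=\mathbf P^n$ with its usual height, which corresponds to $\varphi_\rho=1/(n+1)$. The $n+1$ divisors of a point are linearly equivalent, and $|T_0|=(q-1)^n$.

By part (1) of the theorem, the coordinate hyperplanes contribute negligibly. As $d\to\infty$ through the degrees of divisors, (6.3) gives
$$N_{\mathbf P^n}(d)\sim\frac1{q-1}\sum_{\substack{D\in\mathrm{Pic}(Y)\\ D\cdot A=d}}q^{(n+1)\chi(D)}.$$
By Riemann–Roch and the Hodge index theorem, this is a theta series on a coset of the lattice orthogonal to $A$. For $Y=\mathbf P^1\times\mathbf P^1$ and $A$ of bidegree $(1,1)$, it reads
$$N_{\mathbf P^n}(d)\sim\frac{q^{(n+1)(d+2)^2/4}}{q-1}\sum_{l\in\mathbf Z+d/2}q^{-(n+1)l^2}.$$

**Example 6.3 (two quadrics).** Use the anticanonical height.

For $X=\mathbf P^1\times\mathbf P^1$, the maximum of $F$ is attained at the two rulings, and $\mu=2^{1-m}$. By Theorem 4.1(3), for every open set $U\subset T$, finitely many fibres of the rulings carry almost all the points of $U$.

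For $X=\mathrm{Res}_{K'/K}\mathbf P^1$, with $K'/K$ a separable quadratic extension, the invariant classes are proportional to the diagonal class, and $\mu=4^{1-m}$.

These two surfaces are geometrically isomorphic. So, unlike the Batyrev–Manin exponent for $m=1$, the leading exponent depends on the Galois action.

## References

[BM] V. Batyrev, Yu. Manin, *Sur le nombre des points rationnels de hauteur borné des variétés algébriques*, Math. Ann. 286 (1990).

[BT1] V. Batyrev, Yu. Tschinkel, *Rational points of bounded height on compactifications of anisotropic tori*, Int. Math. Res. Notices (1995).

[BT2] V. Batyrev, Yu. Tschinkel, *Manin's conjecture for toric varieties*, J. Algebraic Geom. 7 (1998).

[Bo1] D. Bourqui, *Fonction zêta des hauteurs des variétés toriques déployées dans le cas fonctionnel*, J. reine angew. Math. 562 (2003).

[Bo2] D. Bourqui, *Fonction zêta des hauteurs des variétés toriques non déployées*, Mem. Amer. Math. Soc. 211 (2011).

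[Ca] L. Carlitz, *The distribution of irreducible polynomials in several indeterminates*, Illinois J. Math. 7 (1963).

[CHS] J.-L. Colliot-Thélène, D. Harari, A. Skorobogatov, *Compactification équivariante d'un tore (d'après Brylinski et Künnemann)*, Expo. Math. 23 (2005).

[CLT] Q. Chen, B. Lehmann, S. Tanimoto, *Manin's conjecture for semi-integral curves and $\mathbb A^1$-connectedness*, arXiv:2605.19898.

[CP] F. Charles, B. Poonen, *Bertini irreducibility theorems over finite fields*, J. Amer. Math. Soc. 29 (2016).

[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).

[Ha] C. D. Haessig, *On the $p$-adic meromorphy of the function field height zeta function*, J. Number Theory 128 (2008).

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[Ka] B. Kahn, *Sur le groupe des classes d'un schéma arithmétique*, Bull. Soc. Math. France 134 (2006).

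[La] A. Langer, *Semistable sheaves in positive characteristic*, Ann. of Math. 159 (2004).

[LT] B. Lehmann, S. Tanimoto, *Geometric Manin's conjecture in characteristic $p$*, arXiv:2601.09227.

[Mo] A. Moriwaki, *The number of algebraic cycles with bounded degree*, J. Math. Kyoto Univ. 44 (2004).

[Mu] D. Mumford, *Lectures on curves on an algebraic surface*, Princeton University Press, 1966.

[Po] B. Poonen, *Bertini theorems over finite fields*, Ann. of Math. 160 (2004).

[Sa] P. Salberger, *Tamagawa measures on universal torsors and points of bounded height on Fano varieties*, Astérisque 251 (1998).

[Se] J.-P. Serre, *Zeta and $L$ functions*, in *Arithmetical algebraic geometry*, Harper and Row, 1965.

[Wa1] D. Wan, *Heights and zeta functions in function fields*, in *The arithmetic of function fields*, de Gruyter, 1992.

[Wa2] D. Wan, *Zeta functions of algebraic cycles over finite fields*, Manuscripta Math. 74 (1992).
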